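\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{subnotation}[subsubsection]{Notation}
\newtheorem{subdefinition}[subsubsection]{Definition}
\newtheorem{sublemma}[subsubsection]{Lemma}
\newtheorem{subproposition}[subsubsection]{Proposition}
\newtheorem{subexample}[subsubsection]{Example}
\newtheorem{subremark}[subsubsection]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
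\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\MB}{M_{\mathrm{B}}}
\newcommand{\MD}{M_{\mathrm{Dol}}}
\newcommand{\git}{/\!\!/}

\title{\Large $P=W$ for singular character varieties via slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Felisetti and Mauri conjectured that $P=W$ holds for the ordinary cohomology of the singular character varieties of a curve. We read their conjecture as a semistability statement and determine all genera $g\geq2$ and connected reductive groups for which it is true. For $\GL_n$, we prove that one of its two inclusions always holds.
\end{abstract}

\section{Introduction}

The $P=W$ phenomenon goes back to de Cataldo, Hausel and Migliorini \cite{dCHM}. Let $C$ be a smooth projective complex curve of genus $g\geq2$ and $G$ a connected reductive group. Non-abelian Hodge theory identifies the character variety $\MB=\Hom(\pi_1C,G)\git G$, as a topological space, with a moduli space $\MD$ of $G$-Higgs bundles. The cohomology of this space $M$ receives a weight filtration $W$ from $\MB$ and a perverse filtration $P$ from the Hitchin map of $\MD$. For the smooth, twisted variant of $M$ with $G=\GL_n$, the two agree up to reindexing \cite{MS,HMMS}.

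The space $M$ itself is singular, and the question has two versions. The version for intersection cohomology was raised in \cite{dCM}; for recent work on it and on general reductive groups, see \cite{Fu,Su}. The version for ordinary cohomology is the conjecture of Felisetti and Mauri \cite[Conjecture 1.3]{FM} that
\begin{equation}\label{eq:PW}\tag{PW}
P_kH^*(M)=W_{2k}H^*(M)\quad\text{for all }k.
\end{equation}
They proved it for $\GL_2$ and $\SL_2$ in genus two, and its analogue for $\GL_n$ and $\SL_n$ in genus one. In these cases $H^*(M)$ injects into $IH^*(M)$. Mauri \cite{Mau} found that injectivity can fail in higher genus, so results on intersection cohomology do not decide \eqref{eq:PW}. To our knowledge, neither of its inclusions has been settled in general.

Echter \cite[Proposition 4.3.3]{Ech} showed that an equality of filtrations can be a semistability condition: the monodromy and weight filtrations of an $l$-adic representation agree up to a shift exactly when the representation is semistable for its mean weight. An equality thereby splits into two one-sided slope estimates, which pass to extensions and are exchanged by duality. Moreover, a morphism from an object satisfying the lower estimate to one satisfying the upper estimate is strict \cite[Theorem A]{Ech}. We apply this to \eqref{eq:PW}, giving a class of weight $w$ and perversity $k$ the slope $w-2k$. For $\GL_n$, the lower estimate is true.

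\begin{thmA}
Let $G=\GL_n$.
\begin{itemize}
\item[(1)] $W_{2k+1}H^*(M)\subset P_kH^*(M)$ for all $k$.
\item[(2)] The map $H^*(M)\to IH^*(M)$ is strictly compatible with $P$. The quotient of $H^*(M)$ by its kernel, with the quotient filtrations, satisfies $P_k=W_{2k}=W_{2k+1}$.
\end{itemize}
\end{thmA}

The proof is a dévissage of the constant sheaf. Long exact sequences need not be strict for $P$, so the dévissage has to be carried out on sheaves. The main step is therefore to make the weights of $\MB$ local over the Hitchin base (Proposition \ref{prop:local}) and to prove semistability there (Proposition \ref{prop:ss}). On global sections, the latter gives $P=W$ for $IH^*(M)$ when $G=\GL_n$, which we do not claim as new.

The upper estimate is almost never true. This settles the conjecture.

\begin{thmB}
Let $G$ be any connected reductive group.
\begin{itemize}
\item[(1)] If $G$ is a torus, or if $g=2$ and all simple factors of $G$ have type $A_1$, then \eqref{eq:PW} holds.
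\item[(2)] In every other case, there is a $k$ with $P_kH^*(M)\not\subset W_{2k+1}H^*(M)$.
\end{itemize}
\end{thmB}

In particular, for $\GL_n$, $\SL_n$ and $\mathrm{PGL}_n$ with $n\geq2$, the conjecture holds only when $(g,n)=(2,2)$. Part (1) follows formally from \cite{dCHM,FM}. For (2), we construct in Section \ref{sec:counter} an explicit destabilising class, pulled back from the character variety of a free group. That section is independent of Section \ref{sec:estimates}.

The appendix supplies the analytic input to Theorem A: at infinity, the Hitchin map depends only on a valuation of the coordinate ring of $\MB$. This belongs to the picture of harmonic maps to trees and buildings developed in \cite{DDW,KS,Par,KNPS,SS}. We give a direct proof of the form that we need.

\section{Preliminaries}

\begin{notation}
Put $\pi=\pi_1C$ and $\dim M=2d$. The Hitchin map $h:\MD\to\A$ is projective, and $\A$ is an affine space of dimension $d$. Scaling the Higgs field defines an action of $\C^*$ on $\MD$ and a compatible action with positive weights on $\A$.

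All filtrations are defined over $\Q$, and we lose nothing by taking cohomology with real coefficients. For a variety $X$, write $I_X=IC_X[-\dim X]$. For a constructible complex $F$ on $\MD$, set
\[
P_kH^*(M,F)=\mathrm{Im}\bigl(H^*(\A,{}^p\tau_{\leq d+k}Rh_*F)\to H^*(M,F)\bigr).
\]
Weights refer to the Betti structure unless stated otherwise.
\end{notation}

\begin{definition}\label{def:slope}
Let $\mathcal A$ be the quasi-abelian category of finite-dimensional graded real vector spaces $V=\bigoplus_wV_w$ with a finite ascending filtration $P$ by graded subspaces. Put
\[
\mu(V)=\frac1{\dim V}\sum_{w,k}(w-2k)\dim\gr^P_kV_w.
\]
An epi-monic is a bijection which can only lower $k$. It thus increases $\mu$ unless it is an isomorphism, and $\mu$ is a slope function in the sense of \cite[Definition 2.5]{Ech}. We call the numbers $w-2k$ with $\gr^P_kV_w\neq0$ the \emph{slopes} of $V$. Every object is a direct sum of lines. Hence $V\neq0$ is semistable if and only if it has a single slope, and its slopes are $\geq\lambda$ if and only if $\mu\geq\lambda$ on all its nonzero quotients (compare \cite[Example 4.1.1]{Ech}).
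\end{definition}

For a space $H$ with filtrations $W$ and $P$, we regard $\gr^WH$ as an object of $\mathcal A$. It is semistable of slope $0$ if and only if $P_k=W_{2k}=W_{2k+1}$ for all $k$. Its slopes are $\geq0$ if and only if $W_{2k+1}\subset P_k$ for all $k$.

\begin{remark}\label{rmk:facts}
We collect three results for later use.
\begin{itemize}
\item[(1)] The six operations on the categories $D^b\mathrm{MHM}$ of mixed Hodge modules \cite{Sai90} lift to $\infty$-categories \cite{Tub}. The weight filtration of a real mixed Hodge structure has a functorial real splitting compatible with tensor products \cite[Proposition 2.20]{CKS}. We use it to speak of the \emph{weight $w$ part}.
\item[(2)] Let $f$ be a projective morphism with source $X$ and $\alpha$ a relatively ample class. Then $Rf_*IC_X$ is a direct sum of shifted simple perverse sheaves. Its perverse cohomology underlies pure Hodge modules and satisfies hard Lefschetz for $\alpha$. Up to sign, the duality pairing twisted by powers of $\alpha$ polarises the primitive parts \cite[Théorème 5.3.1]{Sai88}.
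\item[(3)] The components of $\MD$ are normal. A smooth commutative group scheme $\mathcal P\to\A$ with connected $d$-dimensional fibres acts on $\MD$ with affine stabilisers. At a general point $a$ of any irreducible subvariety $S\subset\A$, the abelian part of $\mathcal P_a$ has dimension at least $\dim S$ \cite{dCFFM}.
\end{itemize}
\end{remark}

The following is well known in the twisted case.

\begin{lemma}\label{lem:alpha}
For $G=\GL_n$, there is an $h$-ample class $\alpha\in H^2(M)$ which has type $(2,2)$ on $\MB$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of the ample line bundle $\det R\Gamma(C,\mathcal E\otimes L)^{-1}$, where $\mathcal E$ is the universal bundle and $\deg L=g-1$ \cite{Fal}. Let $\mathcal R=\Hom(\pi,\GL_n)$, and let $\mathcal R_0\subset\mathcal R$ be the locus where the standard Hermitian form at the base point extends to a harmonic metric. Then $\mathcal R_0/U(n)=M$, and $\mathcal R_0$ with its universal bundle is identified with the corresponding space of framed Higgs bundles \cite[Section 7]{Sim}. Consider
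\[
H^2(M)\to H^2_{\GL_n}(\mathcal R)\to H^2_{U(n)}(\mathcal R_0).
\]
The last two groups are computed by direct images on $M$. By the slice theorems, their stalks are the cohomology of the classifying space of the stabiliser of a closed orbit and of its maximal compact subgroup, respectively. So the second map is bijective. The first is injective, because these stalks vanish in degree one. By Riemann--Roch, $\alpha$ maps to $-\int_C\mathrm{ch}_2(\mathcal E)$, and this class has type $(2,2)$ in $H^2_{\GL_n}(\mathcal R)$ \cite{She}.
\end{proof}

\section{Slope estimates over the Hitchin base}\label{sec:estimates}

In this section $G=\GL_n$, so $\A=\bigoplus_{k=1}^nH^0(C,\omega_C^k)$ and $h=(\mathrm{tr}\,\varphi^k)_k$. Put $|a|=\sum_k\|a_k\|^{1/k}$ and let $\Sph\subset\A$ be the sphere $|a|=1$. The \emph{direction} of $a\neq0$ is the point of $\Sph$ on its $\R_{>0}$-orbit.

\subsection{Formal aspects}

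For $F\in D^b\mathrm{MHM}(\MB)$, let $K(F)$ be the direct image under $h$ of the underlying real complex. Call $F$ \emph{conic} if $K(F)$ is constructible and locally constant along the $\R_{>0}$-orbits. This holds if the underlying complex is constructible and $\C^*$-equivariant on $\MD$, and it passes to cones and summands.

\begin{subproposition}\label{prop:local}
For conic $F$, there is a decomposition $K(F)=\bigoplus_wK_w(F)$ with the following properties.
\begin{itemize}
\item[(1)] Each $K_w$ is a triangulated functor, and $H^*(\A,K_w(F))$ is the weight $w$ part of $H^*(M,F)$.
\item[(2)] For compact $B'\subset B\subset\Sph$, the groups $H^*(B,B';K(F))$ are graded by weight, and on stalks this grading is given by the $K_w(F)$. The gradings are respected by restriction maps, by connecting maps including $H^*(\Sph,K(F))\to H^{*+1}_c(M,F)$, and by the cup products attached to morphisms $F_1\otimes F_2\to F_3$ with all $F_i$ conic.
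\end{itemize}
\end{subproposition}

\begin{proof}
The projective compactifications $j:\MB\to\overline M$ form a cofiltered system. For compact $B\subset\Sph$, let $Z_B\subset\overline M\setminus M$ consist of the limits of sequences $\rho_m$ such that $|h(\rho_m)|\to\infty$ and the direction of $h(\rho_m)$ tends to a point of $B$. Let $Y_B$ be the Zariski closure of $Z_B$. We first show:
\begin{equation}\label{eq:sep}\tag{$+$}
\text{If }B\cap B'=\emptyset,\text{ then }Y_B\cap Z_{B'}=\emptyset\text{ for a suitable }\overline M.
\end{equation}
We use Notation \ref{not:limits}. Let $(\nu,a),(\nu',a')\in\mathcal T$ have directions in $B$ and $B'$. By Proposition \ref{prop:val}, $\nu\neq\nu'$. Choose a generator $f_i$ with $\nu(f_i)=1$. If $\nu'(f_i)\neq1$, take $f=f_i$. Otherwise, take for $f$ a function on which $\nu$ and $\nu'$ differ, multiplied by a high power of $f_i$. After replacing $f$ by a power, some integer $q\geq1$ lies strictly between $\nu(f)$ and $\nu'(f)$. Since $\mathcal T$ is compact, finitely many pairs $(f,q)$ serve for all $\nu,\nu'$.

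Choose $\overline M$ such that, for each of these pairs, the map $[f:u_1:\dots:u_t]$ to projective space extends to $\overline M$, where the $u_i$ are the monomials of degree $\leq q$ in the generators. The locus where the first coordinate vanishes is disjoint from the locus where all the others vanish. A sequence with limit $(\nu,a)$ accumulates only on the former if $\nu(f)<q$, and only on the latter if $\nu(f)>q$. Hence, for any $z'\in Z_{B'}$, those of these finitely many subvarieties which miss $z'$ cover $Z_B$. This proves \eqref{eq:sep}.

For $O\subset\Sph$ open and $R>0$, let $O_R$ be the set of $a\in\A$ with $|a|>R$ and direction in $O$. The sets $h^{-1}(O_R)$ with $O\supset B$, and the sets $U\cap M$ with $U$ a classical neighbourhood of $Y_B$ in some $\overline M$, are mutually cofinal. Indeed, a neighbourhood of $Z_B$ contains some $h^{-1}(O_R)$ by compactness of $\overline M$. Conversely, the closure of $M\setminus h^{-1}(O_R)$ meets the boundary only in $Z_{\Sph\setminus O}$, so it misses $Y_B$ for suitable $\overline M$ by \eqref{eq:sep}. As $F$ is conic, we obtain
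\[
R\Gamma(B,K(F))=\operatorname*{colim}_{O,R}R\Gamma(O_R,K(F))=\operatorname*{colim}_{\overline M}R\Gamma(Y_B,Rj_*F).
\]
On the right is a filtered colimit of complexes of mixed Hodge structures, functorial in $B$ and $F$. By Remark \ref{rmk:facts}(1), it is functorially graded. The maps in (2) are colimits of morphisms of mixed Hodge structures, $Y_\Sph$ being the whole boundary, so they respect the gradings.

Finally, the open subsets of $\A/\R_{>0}$ are the whole space and the open subsets $O$ of $\Sph$. Assigning to them $R\Gamma(M,F)$ and $R\Gamma(\overline O,K(F))$ defines a presheaf of graded complexes. Its sheafification pulls back to $K(F)$ on $\A$, as one sees on stalks. This defines $K_w(F)$, and the stalk at the origin gives (1).
\end{proof}

\begin{subdefinition}
A conic $F$ has \emph{slopes $\geq\lambda$} if each $K_w(F)$ lies in perverse degrees $\leq d+(w-\lambda)/2$. It is \emph{semistable of slope $\lambda$} if each $K_w(F)$ is concentrated in perverse degree $d+(w-\lambda)/2$.
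\end{subdefinition}

Both properties pass to extensions and direct summands, and they imply the properties of the same name for $H^*(M,F)\in\mathcal A$. The twist $(-1)$ raises slopes by $2$, and the shift $[-1]$ lowers them by $2$.

A \emph{type} $\tau$ is a family of pairs $(n_i,m_i)$ of positive integers with $\sum n_im_i=n$. Let $X_\tau$ be the space $M$ for the group $\prod\GL_{n_i}$, put $\dim X_\tau=2e_\tau$, and define
\[
\sigma_\tau:X_\tau\to M,\qquad(E_i)_i\mapsto\bigoplus E_i^{\oplus m_i}.
\]
This map is finite in both algebraic structures and covers a finite map of Hitchin bases.

\begin{subproposition}\label{prop:ss}
The complex $\sigma_{\tau*}I_{X_\tau}$ is semistable of slope $2(d-e_\tau)$.
\end{subproposition}

Step 2 of the proof is Ngô's freeness argument \cite[Section 7]{Ngo}. Step 4 combines a squaring argument, a one-sided estimate and duality, as in \cite[1.8.4]{Del} and the second proof of \cite[Proposition 4.3.3]{Ech}.

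\begin{proof}
We drop $\tau$ from the notation and put $f=h\sigma$ and $K=K(\sigma_*I_X)$. By Remark \ref{rmk:facts}(2), $K$ is a sum of shifted simple perverse sheaves with $\C^*$-stable supports, and hence so is each $K_w$. Fix a support $S$ of dimension $s$ and a general point $a\in S$. Let $V^i$ be the image of $\mathcal H^i(i_S^!K)_a\to\mathcal H^i(K)_a$. It is the stalk of the summands which have support exactly $S$ and perverse degree $i+s$. We make $V=\bigoplus V^i$ an object of $\mathcal A$ by placing $V^i$ in $P$-degree $i+s-e$. We have to show that $V$ is semistable of slope $0$.

If $s=0$, then $S$ is the origin and $V$ is the image of $IH_c^*(X)\to IH^*(X)$. As the Betti variety $X$ is affine, this image lies in degree $2e$, and it is pure of weight $2e$. So assume $s>0$ and $a\in\Sph$. Put $\Phi=f^{-1}(a)$, and let $N\subset\Sph$ be a small closed disc transversal to $S\cap\Sph$ at $a$. Then $V$ is the image of $H^*(N,\partial N;K)$ in $H^*(N;K)=H^*(\Phi,I_X)$, and in particular a module over $H^*(\Phi)$.

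\emph{Step 1: $V$ lies in degrees $[2e-2s,2e]$, and $V^{2e}$ has type $(e,e)$ for the Dolbeault Hodge structure.}
Let $Z\subset X$ be closed, $\C^*$-stable and algebraic in both structures. By contraction, $Z$ has the cohomology of the projective variety $Z\cap f^{-1}(0)$. Being affine on the Betti side, it has no cohomology above degree $\dim_\C Z$. Semicontinuity of fibre dimension now gives
\[
\dim_\R(Z\cap\Phi)\leq\dim_\R(Z\cap f^{-1}(0))\leq\dim_\C Z.
\]
This applies to $X$. Since $I_X$ is a topological invariant, it also applies to the closed support of the $q$th cohomology sheaf of the cone of $\R_X\to I_X$, which has dimension $<2e-q$. The cone therefore has no cohomology on $\Phi$ in degrees $\geq2e$. It follows that $H^i(\Phi,I_X)$ vanishes for $i>2e$ and is a quotient of $H^{2e}(\Phi)$ for $i=2e$. The lower bound follows from the perfect pairing between $V^i$ and $V^{4e-2s-i}$ given by Verdier duality.

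\emph{Step 2: $V$ is generated by $V^{2e-2s}$ under multiplication by $H^1(\Phi)$.}
We may treat separately the finitely many points $a'$ above $a$ in the Hitchin base of $X$, whose fibres are the connected components of $\Phi$. Let $\mathcal P$ be the group scheme of Remark \ref{rmk:facts}(3) for $X$. Its exponential map is a local isomorphism, so the elements of $\Lambda=H_1(\mathcal P_{a'},\mathbb Z)$ extend to local sections of $\mathrm{Ker}(\exp)$. Thus the compact torus $\Lambda_\R/\Lambda$ acts fibrewise over a neighbourhood of $a'$. The elements $v\in\Lambda_\R$ give anticommuting operators $\iota_v$ of degree $-1$ on $H^*(\Phi)$ and on $V$, which satisfy the Leibniz rule.

A closed $\mathcal P_{a'}$-orbit is an abelian variety. It has dimension at least $s$, because stabilisers are affine and $a'$ is general in an $s$-dimensional subvariety. The class $\alpha$ of Lemma \ref{lem:alpha} is ample on it, and $\Lambda_\R$ surjects onto its first homology. So the alternating form $\iota_v\iota_{v'}\alpha$ has rank at least $2s$. We can therefore find $v_1,\dots,v_{2s}\in\Lambda_\R$ and $y_1,\dots,y_{2s}\in H^1(\Phi)$ with $\iota_{v_i}y_j=\delta_{ij}$. These are Clifford relations, whence
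\[
V=\textstyle\bigwedge(y_1,\dots,y_{2s})\otimes\bigcap_i\mathrm{Ker}\,\iota_{v_i}.
\]
By Step 1, the second factor is concentrated in degree $2e-2s$.

\emph{Step 3: The duality pairing on $V$ pairs slope $\lambda$ with slope $-\lambda$.}
Let $D=\mathbb D_X(-2e)[-4e]$, with $\mathbb D_X$ the dualising complex, and put $K'=K(\sigma_*D)$. The pairing is the cup product for $I_X\otimes I_X\to D$, followed by
\[
H^{4e-2s}(N,\partial N;K')\cong H^{4e-1}(N',\partial N';K')\to H^{4e-1}(\Sph,K')\to H_c^{4e}(X,D)=\R(-2e).
\]
Here $N'\cong N\times[0,1]^{2s-1}$ is a neighbourhood of $a$ in $\Sph$ on which $K'$ is constant along the second factor. The displayed maps are composed of restriction and connecting maps and their inverses. By Proposition \ref{prop:local}(2), weight $w$ is paired with weight $4e-w$. Since $P$-degree $k$ is paired with $2e-k$, the claim follows.

\emph{Step 4: The slope estimate.}
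By hard Lefschetz, $\alpha^s:V^{2e-2s}\to V^{2e}$ is bijective. By Step 1, $V^{2e-2s}$ is primitive and of Dolbeault type $(e-s,e-s)$. The polarisation $\langle x,\alpha^sx'\rangle$ on it is therefore definite. Multiplication by $\alpha$ preserves slopes by Lemma \ref{lem:alpha}. If $0\neq x\in V^{2e-2s}$ is homogeneous of slope $\lambda$, then $\langle x,\alpha^sx\rangle\neq0$, and Step 3 gives $2\lambda=0$.

Next, the components of weight $>2$ of a class in $H^1(\Phi)$ act as zero on $V$. Indeed, $I_X$ is a summand of the direct image of the constant sheaf from a resolution of the Betti variety $X$. The action of a class thus factors through its pullback to a group $H^1(\widetilde Y,R\tilde\jmath_*\R)$, where $\widetilde Y$ is a closed subvariety of a simple normal crossings compactification $\tilde\jmath$ of the resolution. Such a group is an extension of a sum of copies of $\R(-1)$ by $H^1(\widetilde Y)$, so its weights are $\leq2$.

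Multiplication by $H^1(\Phi)$ consequently does not raise slopes. By Step 2, all slopes of $V$ are $\leq0$. By Step 3, they are all zero.
\end{proof}

\subsection{An application}

Let $X_\tau^\circ\subset X_\tau$ be the open subset where the $E_i$ are irreducible and pairwise non-isomorphic. The images $M_\tau=\sigma_\tau(X_\tau^\circ)$ stratify $M$, in both algebraic structures. We have $X_\tau^\circ=\sigma_\tau^{-1}(M_\tau)$, and the restriction $\sigma_\tau^\circ:X_\tau^\circ\to M$ is a finite étale cover of $M_\tau$.

\begin{sublemma}\label{lem:stalks}
The $q$th cohomology sheaf of $\sigma_\tau^{\circ*}I_M$ vanishes for odd $q$. For even $q$, it is a direct sum of copies of $\Q(-q/2)$.
\end{sublemma}

\begin{proof}
Near $E=\bigoplus E_i^{\oplus m_i}$, the stack of representations is étale locally the quotient by $\prod\GL_{m_i}$ of the cone defined by the cup product in $H^1(C,\mathrm{End}\,E)$. So $M$ is locally an affine quiver variety. The intersection cohomology of this cone is a summand of the Borel--Moore homology of the quotient stack \cite{Dav24}, which is pure and of Tate type \cite{Dav23}. This proves the assertion on stalks.

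It remains to see that the monodromy is trivial. Deform the variety of representations to its normal cone along the semisimple representations of type $\tau$, and take the quotient by $\GL_n$. By the local description, this deformation is étale locally trivial. We may thus compute the monodromy on the special fibre, which is a bundle of cones. Over $X_\tau^\circ$, its structure group reduces to a quotient of
\[
\prod_{i<j}\GL\bigl(H^1(C,\Hom(E_i,E_j))\bigr)\times\prod_i\mathrm{Sp}\bigl(H^1(C,\mathrm{End}\,E_i)\bigr),
\]
and this group is connected.
\end{proof}

\begin{proof}[Proof of Theorem A]
We show by induction on $e_\tau$ that $F_\tau=\sigma^\circ_{\tau!}\Q$ has slopes $\geq2(d-e_\tau)$. Consider the triangle
\[
F'[-1]\to F_\tau\to\sigma_{\tau*}I_{X_\tau}\to F',
\]
where $F'$ is the restriction of $\sigma_{\tau*}I_{X_\tau}$ to the boundary of $M_\tau$. It is an iterated extension of its restrictions to strata $M_{\tau'}$ with $e_{\tau'}<e_\tau$, extended by zero. Each of these is a direct summand of $\sigma^\circ_{\tau'!}\sigma_{\tau'}^{\circ*}F'$.

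The reduced fibre product $X_\tau\times_MX_{\tau'}^\circ$ is a disjoint union of copies of $X_{\tau'}^\circ$, one for each way of distributing the irreducible constituents. Applying Lemma \ref{lem:stalks} to the factors of $X_\tau$, we find that $\sigma^\circ_{\tau'!}\sigma_{\tau'}^{\circ*}F'$ is an iterated extension of complexes $F_{\tau'}(-q/2)[-q]$ with $q$ even. The support condition for intersection complexes gives $q<2(e_\tau-e_{\tau'})$, hence $q\leq2(e_\tau-e_{\tau'})-2$. By induction, these complexes have slopes at least
\[
2(d-e_{\tau'})-q\geq2(d-e_\tau)+2.
\]
So $F'[-1]$ has slopes $\geq2(d-e_\tau)$. Together with Proposition \ref{prop:ss}, this completes the induction.

The constant sheaf on $M$ is an iterated extension of direct summands of the $F_\tau$. Hence it has slopes $\geq0$, and so does $H^*(M)$. This is (1).

By Proposition \ref{prop:ss} for $X_\tau=M$, the object $IH^*(M)$ of $\mathcal A$ is semistable of slope $0$. Thus all quotients of the source of $H^*(M)\to IH^*(M)$ have $\mu\geq0$, and all subobjects of its target have $\mu\leq0$. Such a morphism is strict, and its coimage is semistable of slope $0$. This is \cite[Theorem A]{Ech} for filtrations with a single break at $0$, and it gives (2).
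\end{proof}

\begin{subremark}
We do not prove Theorem A for other groups. The induction would require an analogue of Lemma \ref{lem:stalks} for the closures of all strata, with the local systems that occur on them.
\end{subremark}

\section{Counterexamples}\label{sec:counter}

\subsection{Quotients by compact tori}

Let $T$ be a complex torus of rank $l$ and $T_c$ its maximal compact subgroup. Here the relevant slope is the weight minus the cohomological degree. The next lemma bounds it from below, and the bound improves in the absence of fixed points.

\begin{sublemma}\label{lem:torus}
For a $T$-variety $Y$ and a stable open subset $Y'$, the groups $H^j(Y/T_c,Y'/T_c)$ carry functorial mixed Hodge structures. These are the usual ones for trivial actions, and they satisfy the Künneth formula for products with varieties with trivial action. If $Y$ is smooth, the weights are $\geq j-l$. If moreover $Y^T=\emptyset$, they are $\geq j-l+1$.
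\end{sublemma}

\begin{proof}
Choose a finite set of subtori containing the identity components of all stabilisers. Using chains in this set, form the semi-simplicial stack with $p$-simplices
\[
\coprod_{S_0\subsetneq\dots\subsetneq S_p}\bigl[Y^{S_p}/(T/S_0)\bigr].
\]
The face maps come from inclusions of fixed loci and projections of tori. Replacing the tori by their compact forms does not change the cohomology, and the realisation then maps to $Y/T_c$. Take an orbit with stabiliser $\Gamma$. The stalk of the direct image there is the cohomology of the homotopy colimit of the spaces $B(\Gamma/S_0)$, for $S_0\subset\Gamma^\circ$. The index set has the terminal element $\Gamma^\circ$, so this stalk is $H^*(B(\Gamma/\Gamma^\circ))=\R$.

The semi-simplicial stack therefore computes $H^*(Y/T_c)$, and the same holds for pairs. This defines mixed Hodge structures, unchanged by enlarging the set of subtori, with the stated compatibilities. There is a spectral sequence of mixed Hodge structures
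\[
E_1^{p,q}=\bigoplus_{S_0\subsetneq\dots\subsetneq S_p}H^q_{T/S_0}\bigl(Y^{S_p},Y'^{S_p}\bigr)\Longrightarrow H^{p+q}(Y/T_c,Y'/T_c).
\]
If $Y$ is smooth, so are the fixed loci, and $E_1^{p,q}$ has weights $\geq q$. It vanishes for $p>l$, and also for $p=l$ if $Y^T=\emptyset$.
\end{proof}

Let $V$ be a faithful representation of $T$ of dimension $m$, with coordinates given by a basis of eigenvectors. Let
\[
\theta\in H_c^{2m-l}(V/T_c)=H^{2m-l}\bigl(V/T_c,(V\setminus0)/T_c\bigr)
\]
be the class of a point of the open manifold $(\C^*)^m/T_c$.

\begin{sublemma}\label{lem:vanish}
Let $Z$ be a $T_c$-stable subset of a finite-dimensional representation of $T$, without fixed points, and let $\psi:Z\to V$ be continuous and equivariant. Then $\psi^*\theta=0$ in the cohomology of the pair $(Z/T_c,\psi^{-1}(V\setminus0)/T_c)$.
\end{sublemma}

\begin{proof}
Squaring the coordinates of $V$ is compatible with squaring on $T$, so it acts on the spectral sequence above for $(V,V\setminus0)$. Each term is free over $H^*(B(T/S_0))$ on a Thom class, so the weights are even and weight $2i$ is multiplied by $2^i$. On $(\C^*)^m/T_c\cong\R_{>0}^m\times(S^1)^{m-l}$, the map has degree $2^{m-l}$. Hence $\theta\in W_{2m-2l}$.

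Let $U$ be the sum of the nontrivial weight spaces of the representation containing $Z$. The projection to $U$ has no zero on $Z$, so $\psi$ factors through $Y=(U\setminus0)\times V$. This variety is smooth and has no fixed points. By Lemma \ref{lem:torus}, the pullback of $\theta$ to $Y$ lies in a group with weights $\geq2m-2l+1$. It is therefore zero.
\end{proof}

\subsection{Free groups}

\begin{subnotation}
Let $H$ be a simple adjoint group of rank $l$ with $N$ positive roots. Choose a maximal torus and a Borel subgroup $T\subset B$, and a maximal compact subgroup $H_c\supset T_c$. Put $r=3$ if $H$ has type $A_1$ and $r=2$ otherwise, and set
\[
m=(r-1)N,\qquad b=(r-1)\dim H=2m+(r-1)l.
\]
All quotients are by conjugation. The space $Q=H_c^r/H_c$ has dimension $b$ and is a deformation retract of $H^r\git H$ \cite{FL}.

A tuple with infinite stabiliser is conjugate into a maximal proper Levi subgroup $L$. The image of such tuples in $Q$ has codimension $(r-1)\dim(H/L)-1\geq3$. Its complement is a connected oriented orbifold. So $H^b(H^r\git H)=H^b(Q)$ is one-dimensional, generated by the class $x$ of a point. This class vanishes on the complement of any point of $Q$.
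\end{subnotation}

\begin{subproposition}\label{prop:weight}
The line $H^b(H^r\git H)$ has weight at least $2(b-m)$.
\end{subproposition}

\begin{proof}
The pullback $H^*(H_c^r/H_c)\to H^*(H_c^r/T_c)$ is injective, because its composite with Oliver's transfer is multiplication by $\chi(H_c/T_c)\neq0$ \cite{Oli,LMM}. It thus suffices to bound the weight of the image $x_T$ of $x$ in $H^b(H^r/T_c)$.

By the Iwasawa decomposition, $(H^r,H^r\setminus B^r)$ is $T_c$-equivariantly homotopy equivalent to $(H_c^r,H_c^r\setminus T_c^r)$. Since $x$ vanishes away from the trivial tuple, $x_T$ lifts to a class $\tilde x$ of this pair, supported at the trivial tuple in the compact model. Excision to the big cell gives an isomorphism of mixed Hodge structures
\[
H^*\bigl(H^r/T_c,(H^r\setminus B^r)/T_c\bigr)\cong H^*(T^r)\otimes H^*\bigl(V'/T_c,(V'\setminus0)/T_c\bigr),\qquad V'=(\mathfrak h/\mathfrak b)^r.
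\]
Being supported at a point, $\tilde x$ is killed by $H^{>0}(T^r)$. So it lies in the summand with first factor $H^{lr}(T^r)$. By Lemma \ref{lem:torus}, this summand has, in degree $b$, weights at least $2lr+(b-lr)-l=2(b-m)$.
\end{proof}

\subsection{Surface groups}

Assume $g\geq r$. Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi$, and let $p:M(H)\to H^r\git H$ be evaluation at $a_1,\dots,a_r$. Here we indicate the group in the notation for $M$.

\begin{subproposition}\label{prop:support}
The class $p^*x$ vanishes on the complement $M'\subset M(H)$ of the image of $M(T)$.
\end{subproposition}

\begin{proof}
Let $\mathcal Z\subset\Hom(\pi,H)\subset\mathrm{End}(\mathfrak h)^{2g}$ be the set of minimal vectors lying over $M'$. Then $\mathcal Z/H_c\cong M'$ \cite{Sch}. There are no $T_c$-fixed points in $\mathcal Z$, since a representation fixed by $T_c$ takes values in $T$. Evaluation followed by the polar retraction $H^r\to H_c^r$ is an equivariant map $\mathcal Z\to H_c^r$, and $p^*x$ restricts to the pullback of $x$ along $\mathcal Z/H_c\to Q$.

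Choose $t\in T_c^r$ with stabiliser $T_c$. A slice at $t$ is $\R^{lr}\times V$, where $V=(\mathfrak h/\mathfrak b)^{r-1}$ is faithful of dimension $m$. So $[t]$ has the neighbourhood $\R^{lr}\times V/T_c$ in $Q$. Up to a nonzero factor, $x$ is the image of the class supported at $[t]$ given by the product of $\theta$ with the orientation class of $\R^{lr}$. By excision, the pullback of this class with supports is computed on $Z/T_c$, where $Z\subset\mathcal Z$ is the preimage of the slice. It vanishes by Lemma \ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We begin with (2). By assumption, $G$ has a simple adjoint quotient $H$ with $g\geq r$. Let $y\in H^b(M(G))$ be the pullback of $p^*x$.

The simply connected cover $\widetilde H$ maps to $G$. Sending all generators other than $a_1,\dots,a_r$ to $1$ defines a map $\widetilde H^r\git\widetilde H\to M(G)$. Its composite with $M(G)\to H^r\git H$ is the quotient by a finite group. So $y\neq0$, and Proposition \ref{prop:weight} gives
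\[
y\notin W_{2(b-m)-1}.
\]
The Hitchin base of $H$ has dimension $(g-1)(2N+l)$ and is a direct factor of $\A$. The Hitchin base of $T$ has dimension $gl$. By Proposition \ref{prop:support}, $y$ is therefore supported over a closed subvariety $i:\Sigma\to\A$ of codimension
\[
c=2(g-1)N-l.
\]
For $k=b-c$, the complex $i^!\,{}^p\tau_{>d+k}Rh_*\R$ lies in perverse degrees $>d+k$, hence in ordinary degrees $>d+k-\dim\Sigma=b$. So $y$ maps to zero in $H^b(\A,{}^p\tau_{>d+k}Rh_*\R)$, that is,
\[
y\in P_{b-c}.
\]
It remains to check that $c>m$. In type $A_1$, we have $g\geq3$ and $c=2g-3>2=m$. In all other types $N>l$, so $c\geq2N-l>N=m$.

For (1), $G$ is a finite central quotient of the product of a torus with copies of $\SL_2$. Each component of $M(G)$ is thus the quotient by a finite group of a product of spaces of three kinds: the space $M$ of a torus, that of $\SL_2$ in genus two, and the twisted space of $\SL_2$ in genus two. The group acts algebraically on both sides and trivially on the Hitchin base. All three kinds satisfy $P_k=W_{2k}=W_{2k+1}$. For a torus this is immediate, as $h$ is a trivial fibration in abelian varieties and $\MB$ is a torus. For the others it is due to \cite{FM} and \cite{dCHM}. The identity passes to products by the Künneth formula, and then to invariants.
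\end{proof}

\begin{subexample}
For $\GL_2$ and $g\geq3$, the class $y$ lies in $P_{9-2g}H^6(M)$ and has weight at least $8$. In particular, $P_{-1}H^6(M)\neq0$ when $g\geq5$. For $\GL_3$ and $g=2$, it lies in $P_4H^8(M)$ and has weight at least $10$.
\end{subexample}

\begin{subremark}
The unit of $H^*(M)$ has slope $0$, while $y$ spans a subobject of $\gr^WH^*(M)$ of slope at least $2(c-m)$. So this object is unstable, by an amount which grows at least linearly in $g$, and no shift of $P$ repairs the conjecture. For $\GL_n$, Theorem A shows that even the numerical identity $\dim P_k=\dim W_{2k}$ fails whenever \eqref{eq:PW} does.
\end{subremark}

\appendix
\section{Harmonic maps of large energy}

\subsection{An energy inequality}

Let $\mathcal N=\GL_n(\C)/U(n)$, with base point $o$. Let $\delta(go,g'o)\in\R^n$ list the logarithms of the singular values of $g^{-1}g'$ in decreasing order, so that $\dist=|\delta|$. Tangent vectors $X$ are Hermitian matrices up to unitary conjugation, and $\lambda(X)$ denotes the decreasing list of eigenvalues.

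The $k$th partial sum of $\delta(go,g'o)$ is $\log\|\bigwedge^k(g^{-1}g')\|$. It is subadditive, and additive for $k=n$. For decreasing $z\in\R^n$, the product $\langle z,z'\rangle$ is a combination of the partial sums of $z'$ in which all coefficients but the last are non-negative. Hence, for any path $c$,
\begin{equation}\label{eq:path}\tag{$*$}
\langle z,\delta(c(0),c(r))\rangle\leq\int_0^r\langle z,\lambda(\dot c(s))\rangle\,ds.
\end{equation}
We need a vector form of Reshetnyak's quadrilateral inequality.

\begin{sublemma}\label{lem:quad}
For $p,p',q,q'\in\mathcal N$,
\[
\dist(p',q)^2+\dist(p,q')^2-\dist(p,q)^2-\dist(p',q')^2\leq2\langle\delta(p,p'),\delta(q,q')\rangle.
\]
\end{sublemma}

\begin{proof}
Let $p_s$ and $q_t$, for $s,t\in[0,1]$, be the geodesics from $p$ to $p'$ and from $q$ to $q'$. The left side is the integral of $-\partial_s\partial_t\dist(p_s,q_t)^2$. At given $(s,t)$, arrange $p_s=o$ and $q_t=\exp(A)o$. Let $X=\dot p_s$ and let $Y$ be the parallel transport of $\dot q_t$ to $o$. By the formula for the differential of the exponential map, the integrand is
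\[
2\,\mathrm{tr}\Bigl(X\,\frac{\mathrm{ad}\,A}{\sinh\mathrm{ad}\,A}\,Y\Bigr).
\]
The function $z/\sinh z$ is the Fourier transform of a probability measure. So the operator in this formula is an average of unitary conjugations $\mathrm{Ad}\exp(iuA)$, $u\in\R$. By von Neumann's trace inequality, the integrand is at most $2\langle\lambda(X),\lambda(Y)\rangle$, which is the right side.
\end{proof}

Give $C$ its hyperbolic metric. Norms and scalar products of functions are taken in $L^2$ of the unit tangent bundle, whose circles are given mass one. Write $\xi\mapsto\xi_s$ for the geodesic flow. A semisimple representation $\rho$ has an equivariant harmonic map $u:\widetilde C\to\mathcal N$. Its differential is $\varphi+\varphi^*$, with $\varphi$ the Higgs field, up to a constant factor which we normalise to $1$. Put $\lambda_u(\xi)=\lambda(du(\xi))$. For $r>0$ and any equivariant, locally bounded Borel map $v$, put
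\[
D_v(\xi)=r^{-1}\delta\bigl(v(x),v(x')\bigr),\qquad\xi\in T_x\widetilde C,\quad x'=\exp_x(r\xi).
\]

\begin{sublemma}\label{lem:energy}
There are constants $\eta=\eta(r)$, tending to $0$ with $r$, such that for all $\rho$, $u$ and $v$ as above,
\[
\langle D_u,D_v\rangle\geq(1-\eta)\|\lambda_u\|^2,\qquad\frac1r\int_0^r\|\lambda_u(\xi_s)-D_u(\xi)\|^2ds\leq\|\lambda_u\|^2-\|D_u\|^2\leq\eta\|\lambda_u\|^2.
\]
\end{sublemma}

\begin{proof}
Since $\mathcal N$ has non-positive curvature, $\dist(u(\cdot),v(x))^2$ has Laplacian at least $2|du|^2$. By Green's formula, the mean of a function on a circle of radius $r$ exceeds its value at the centre by the integral of its Laplacian against a non-negative radial kernel. This kernel has mass $(1-\eta)r^2/4$, with $\eta\to0$. As $\int_C|du|^2=2\|\lambda_u\|^2$, we get
\[
\int\bigl(\dist(u(x'),v(x))^2-\dist(u(x),v(x))^2\bigr)\,d\xi\geq(1-\eta)r^2\|\lambda_u\|^2.
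\]
Reversing geodesic segments preserves the measure, so the same holds with $x$ and $x'$ exchanged. Adding the two and applying Lemma \ref{lem:quad} gives the first inequality. The second follows by expanding the square and using \eqref{eq:path} with $z=D_u(\xi)$. The third is the first with $v=u$.
\end{proof}

\subsection{Limits of the Hitchin map}

Let $\mathcal O$ be the $\Q$-algebra of functions on $\MB$ generated by the traces. Choose finitely many generators $f_i$ and put $R(\rho)=\log(2+\sum_i|f_i(\rho)|)$.

\begin{sublemma}\label{lem:scale}
The ratios of the functions $R$, $1+|h|$ and $1+\sup|du|$ on $M$ are bounded.
\end{sublemma}

\begin{proof}
Integrating $du$ along paths gives $R=O(1+\sup|du|)$. Simpson's estimate, in the form \cite[Proposition 2.1]{Moc}, gives $\sup|du|=O(1+|h|)$.

For the remaining bound, conjugate $\rho$ so that the images of the generators of $\pi$ and their inverses form a minimal vector. The minimal vectors form a closed cone, on which finitely many traces of nonempty words have no common zero except $0$. By homogeneity, $\log\|\rho(\gamma)^{\pm1}\|=O(R)$ for each $\gamma$. Let $\Omega$ be a bounded Borel fundamental domain and put $v=\rho(\gamma)o$ on $\gamma\Omega$. For a fixed small $r$, Lemma \ref{lem:energy} gives $\|\lambda_u\|=O(\|D_v\|)=O(R)$. Finally, $\int_C|\mathrm{tr}\,\varphi^k|^{2/k}=O(\|\lambda_u\|^2)$, so $|h|=O(R)$.
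\end{proof}

\begin{subnotation}\label{not:limits}
Let $\rho_m$ be a sequence in $M$ with $R_m=R(\rho_m)\to\infty$. We say that it has limit $(\nu,a)$ if
\[
R_m^{-1}\log|f(\rho_m)|\to\nu(f)\in[-\infty,\infty)\ \text{ for all }f\in\mathcal O,\qquad R_m^{-1}\cdot h(\rho_m)\to a\in\A,
\]
where the dot denotes the scaling action. By Lemma \ref{lem:scale}, these data range in a compact metrisable space. So every such sequence has a subsequence with a limit, and the set $\mathcal T$ of all limits is compact. We always have $\max_i\nu(f_i)=1$ and $a\neq0$.
\end{subnotation}

\begin{subproposition}\label{prop:val}
If $(\nu,a)$ and $(\nu,a')$ lie in $\mathcal T$, then $a=a'$.
\end{subproposition}

\begin{proof}
Let $\rho_m$ and $\rho'_m$ be sequences with these limits, conjugated so that their harmonic maps $u_m$ and $u'_m$ send the base point to $o$. All limits below are along a fixed non-principal ultrafilter. Fix $r$ and put
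\[
E=\lim R_m^{-2}\|\lambda_{u_m}\|^2,\qquad D=\lim R_m^{-1}D_{u_m}.
\]
The second limit is uniform by Lemma \ref{lem:scale} and the Arzelà--Ascoli theorem. Define $E'$ and $D'$ likewise. The main claim is
\begin{equation}\label{eq:transfer}\tag{$**$}
\langle D,D'\rangle\geq(1-\eta)E.
\end{equation}

Let $\K$ be the ring of complex sequences $(z_m)$ with $|z_m|^{1/R_m}$ bounded, modulo those for which it has limit zero. With the absolute value $\lim|z_m|^{1/R_m}$, it is an algebraically closed non-archimedean field of characteristic zero. By Lemma \ref{lem:scale}, the $\rho_m$ define $\rho_\infty:\pi\to\GL_n(\K)$. Define $\K'$ and $\rho'_\infty$ in the same way.

Given $\varepsilon>0$, divide $\Omega$ into finitely many Borel sets $\Omega_i$ of diameter $<\varepsilon$, and pick $x_i\in\Omega_i$. Writing $u'_m(x_i)=g'_{i,m}o$ defines elements $g'_i\in\GL_n(\K')$. There are finitely many triples $(i,\gamma,j)$ such that $\Omega_i$ and $\gamma\Omega_j$ contain points at distance $r$. For each, let $A=g_i'^{-1}\rho'_\infty(\gamma)g'_j$, and choose strict rational upper bounds, sharp up to $\varepsilon$, for
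\[
\log\|\textstyle\bigwedge^kA\|\quad(1\leq k\leq n)\qquad\text{and}\qquad-\log|\det A|.
\]
The norm is the maximum of the absolute values of the entries. We show that the same bounds can be achieved over $\K$, with $\rho_\infty$ and suitable $g_i$.

The maps $\mathcal O\to\K$ and $\mathcal O\to\K'$ induce the same seminorm $\exp\nu$. As $\nu$ takes the value $1$, the existence of a representation with given traces and of matrices $g_i$ satisfying the bounds is a first-order statement with parameters in $\mathcal O$. By quantifier elimination for algebraically closed valued fields \cite{Rob}, there are $g_i\in\GL_n(\K)$ and a representation $\varrho$ over $\K$, with the same traces as $\rho_\infty$, which satisfy the bounds.

After a change of basis, $\varrho$ is block triangular with irreducible diagonal blocks. By the Iwasawa decomposition, we may take the $g_i$ block triangular as well. Passing to the diagonal blocks preserves determinants and replaces each minor by itself or by zero. So we may assume that $\varrho$ is semisimple. It is then a limit of conjugates of $\rho_\infty$. The bounds are open conditions, so they can be achieved with $\rho_\infty$ itself.

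Lift the $g_i$ to sequences $g_{i,m}$ and put $v_m=\rho_m(\gamma)g_{i,m}o$ on $\gamma\Omega_i$. Up to $O(\varepsilon/r)$, the partial sums of $\lim R_m^{-1}D_{v_m}$ are at most those of $D'$, and the total sums agree. Since $D$ takes decreasing values, Lemma \ref{lem:energy} gives
\[
(1-\eta)E\leq\lim R_m^{-2}\langle D_{u_m},D_{v_m}\rangle\leq\langle D,D'\rangle+O(\varepsilon/r).
\]
Letting $\varepsilon\to0$ proves \eqref{eq:transfer}.

By symmetry, also $\langle D,D'\rangle\geq(1-\eta)E'$. Since $\|D\|^2\leq E$ and $\|D'\|^2\leq E'$, we obtain
\[
\|D-D'\|^2\leq\eta(E+E').
\]
It remains to recover $a$ from $D$. Let $p_k$ be the $k$th power sum on $\R^n$, and regard $q\in H^0(C,\omega_C^k)$ as a function on the unit tangent bundle. On each circle, the $k$th Fourier component of $p_k(\lambda_u)=\mathrm{tr}(\varphi+\varphi^*)^k$ is $\mathrm{tr}\,\varphi^k$. Hence
\[
\int\bar q\,a_k=\lim\int\bar q\,p_k(R_m^{-1}\lambda_{u_m}).
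\]
The functions $R_m^{-1}\lambda_{u_m}$ and $D$ are bounded independently of $m$ and $r$. The geodesic flow preserves the measure, and $q$ is uniformly continuous. By the second estimate of Lemma \ref{lem:energy}, $\int\bar q\,p_k(D)$ therefore tends to $\int\bar q\,a_k$ as $r\to0$. The same holds for $D'$ and $a'$. As $\|D-D'\|\to0$, we conclude that $\int\bar q\,(a_k-a'_k)=0$ for all $k$ and $q$, that is, $a=a'$.
\end{proof}

\begin{thebibliography}{dCFFM25}
\small
\bibitem[CKS86]{CKS} E. Cattani, A. Kaplan, W. Schmid. Degeneration of Hodge structures. \emph{Ann. of Math.} 123 (1986).
\bibitem[Dav23]{Dav23} B. Davison. The integrality conjecture and the cohomology of preprojective stacks. \emph{J. reine angew. Math.} 804 (2023).
\bibitem[Dav24]{Dav24} B. Davison. Purity and 2-Calabi--Yau categories. \emph{Invent. Math.} 238 (2024).
\bibitem[dCFFM25]{dCFFM} M. A. de Cataldo, R. Fringuelli, A. Fernandez Herrero, M. Mauri. Hitchin fibrations are Ngô fibrations. arXiv:2502.04966.
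\bibitem[dCHM12]{dCHM} M. A. de Cataldo, T. Hausel, L. Migliorini. Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$. \emph{Ann. of Math.} 175 (2012).
\bibitem[dCM20]{dCM} M. A. de Cataldo, D. Maulik. The perverse filtration for the Hitchin fibration is locally constant. \emph{Pure Appl. Math. Q.} 16 (2020).
\bibitem[DDW00]{DDW} G. Daskalopoulos, S. Dostoglou, R. Wentworth. On the Morgan--Shalen compactification of the $\SL(2,\C)$ character varieties of surface groups. \emph{Duke Math. J.} 101 (2000).
\bibitem[Del80]{Del} P. Deligne. La conjecture de Weil II. \emph{Publ. Math. IHÉS} 52 (1980).
\bibitem[Ech26]{Ech} C. Echter. Weight filtrations via slopes. arXiv:2606.02944.
\bibitem[Fal93]{Fal} G. Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.} 2 (1993).
\bibitem[FL09]{FL} C. Florentino, S. Lawton. The topology of moduli spaces of free group representations. \emph{Math. Ann.} 345 (2009).
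\bibitem[FM22]{FM} C. Felisetti, M. Mauri. P=W conjectures for character varieties with symplectic resolution. \emph{J. Éc. polytech. Math.} 9 (2022).
\bibitem[Fu]{Fu} Fu. The PI=WI conjecture for connected complex reductive groups. Preprint, as cited in P. Huang and T. Su, arXiv:2612.03158.
\bibitem[HMMS22]{HMMS} T. Hausel, A. Mellit, A. Minets, O. Schiffmann. $P=W$ via $\mathcal H_2$. arXiv:2209.05429.
\bibitem[KNPS15]{KNPS} L. Katzarkov, A. Noll, P. Pandit, C. Simpson. Harmonic maps to buildings and singular perturbation theory. \emph{Comm. Math. Phys.} 336 (2015).
\bibitem[KS97]{KS} N. Korevaar, R. Schoen. Global existence theorems for harmonic maps to non-locally compact spaces. \emph{Comm. Anal. Geom.} 5 (1997).
\bibitem[LMM81]{LMM} G. Lewis, J. P. May, J. McClure. Ordinary $RO(G)$-graded cohomology. \emph{Bull. Amer. Math. Soc.} 4 (1981).
\bibitem[Mau21]{Mau} M. Mauri. Intersection cohomology of rank two character varieties of surface groups. arXiv:2101.04628.
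\bibitem[Moc16]{Moc} T. Mochizuki. Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces. \emph{J. Topol.} 9 (2016).
\bibitem[MS24]{MS} D. Maulik, J. Shen. The $P=W$ conjecture for $\GL_n$. \emph{Ann. of Math.} 200 (2024).
\bibitem[Ngô10]{Ngo} B. C. Ngô. Le lemme fondamental pour les algèbres de Lie. \emph{Publ. Math. IHÉS} 111 (2010).
\bibitem[Oli76]{Oli} R. Oliver. A proof of the Conner conjecture. \emph{Ann. of Math.} 103 (1976).
\bibitem[Par12]{Par} A. Parreau. Compactification d'espaces de représentations de groupes de type fini. \emph{Math. Z.} 272 (2012).
\bibitem[Rob56]{Rob} A. Robinson. \emph{Complete theories.} North-Holland, 1956.
\bibitem[Sai88]{Sai88} M. Saito. Modules de Hodge polarisables. \emph{Publ. RIMS} 24 (1988).
\bibitem[Sai90]{Sai90} M. Saito. Mixed Hodge modules. \emph{Publ. RIMS} 26 (1990).
\bibitem[Sch89]{Sch} G. Schwarz. The topology of algebraic quotients. In \emph{Topological methods in algebraic transformation groups}, Birkhäuser, 1989.
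\bibitem[She14]{She} V. Shende. The weights of the tautological classes of character varieties. arXiv:1411.4975.
\bibitem[Sim94]{Sim} C. Simpson. Moduli of representations of the fundamental group of a smooth projective variety II. \emph{Publ. Math. IHÉS} 80 (1994).
\bibitem[SS25]{SS} N. Sagman, P. Smillie. Local asymptotics for Hitchin's equations and high energy harmonic maps. arXiv:2502.01395.
\bibitem[Su26]{Su} T. Su. The P=W conjecture for reductive groups. arXiv:2611.39492.
\bibitem[Tub23]{Tub} S. Tubach. On the Nori and Hodge realisations of Voevodsky motives. arXiv:2309.11999.
\end{thebibliography}

\end{document}
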